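\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Sum rules, minimal localization length in normal mode space, and the Fermi-Pasta-Ulam problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbation theory predicts that the $q$-breathers of the Fermi-Pasta-Ulam chain have a smallest localization length in wave number space, set by the energy density $\eps$. We prove lower bounds of this kind without an expansion, and for arbitrary trajectories with small strains. For a chain with quadratic force $\alpha r^2$, a sum rule shows that every exponentially localized motion has a localization length of at least a constant times $(\alpha^2\eps)^{1/4}$. The constant is explicit, and the chain may be exponentially long in $\eps^{-1/4}$. A second sum rule removes the restriction on the length for profiles with a single scale. For such profiles in the $\beta$-model we obtain the scale $(\beta\eps)^{1/2}$, for spatial periods up to $1/(\beta\eps)$. Both scales are attained by periodic orbits on rings. For $\alpha\neq0$, the time needed to reach the minimal width is determined up to a constant factor.
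\end{abstract}

\maketitle

\section{Introduction}

A nonlinear lattice redistributes the energy given to one of its normal modes, and a basic task is to find out how far in wave number this energy travels. One approach is to construct special trajectories, such as periodic orbits, and to compute their mode energies perturbatively. The resulting profiles are detailed, but they describe only those orbits, and only while the expansion can be trusted.

Another approach is to look for relations that every trajectory obeys. The virial theorem is the familiar example: the time derivative of a bounded quantity has zero mean. A sum rule of this kind needs no knowledge of the orbit and is not affected by resonances or chaos.

In the following we derive sum rules for the Fermi-Pasta-Ulam (FPU) chain in which the nonlinearity appears as a positive term. Only dispersion can balance this term, and dispersion is weak for long waves. The energy therefore cannot stay in arbitrarily long waves.

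\section{The Fermi-Pasta-Ulam problem}
\label{sec2}

The chain\cite{fpu} is governed by
\begin{equation}
\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=f(r_n)-f(r_{n-1}),\qquad
f(r)=V'(r)=r+\alpha r^2+\beta r^3,
\end{equation}
where $r_n=x_{n+1}-x_n$ is the strain, $p_n=\dot x_n$, and $V(0)=0$. We consider solutions with spatial period $L$ and $\sum r_n=\sum p_n=0$. A chain of $N$ particles with fixed ends is included by odd reflection, with $L=2(N+1)$. If the solution has a shorter spatial period, $L$ may be taken to be that period.

The conserved energy density is $\eps=L^{-1}\sum(p_n^2/2+V(r_n))>0$. For $k\in(2\pi/L)\mathbb Z\cap(-\pi,\pi]$ put
\begin{equation}
\hat r_k=\frac1L\sum_n r_ne^{-ik(n+1/2)},\quad
\hat p_k=\frac1L\sum_n p_ne^{-ikn},\quad
\eps_k=\frac{|\hat r_k|^2+|\hat p_k|^2}{2}.
\end{equation}
With fixed ends, $\eps_k+\eps_{-k}=E_q/(N+1)$, where $E_q$ is the energy of the mode with $k=\pi q/(N+1)$. A bar will denote the time average over $[0,T]$. We measure the width of the spectrum, and the weight of its tail above a fixed wave number $k_c$, by
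\begin{equation}
M_j=\sum_k|k|^j\eps_k,\quad K_j=\big(\overline{M_j}/\eps\big)^{1/j},\qquad
H=\sum_{|k|>k_c}\eps_k,\quad \eta=\overline H/\eps .
\end{equation}
The natural wave number is
\begin{equation}
\nu=(\alpha^2\eps)^{1/4}\quad(\alpha\neq0),\qquad
\nu=(\beta\eps)^{1/2}\quad(\alpha=0<\beta).
\end{equation}

Flach, Ivanchenko, Kanakov, and Mishagin\cite{fik,kfim,fikm} studied $q$-breathers, the periodic orbits that continue a normal mode with wave number $k_0$. Their perturbation theory gives mode energies that fall off like $e^{-k/\xi}$ along the harmonics of $k_0$, with expansion parameter $\sim\nu^2/k_0^2$. They predict that the localization length $\xi$ has a minimum near $k_0\sim\nu$, equal to $\sqrt{3\beta\eps/8}\,/0.7432$ in the $\beta$-model, and that $q$-breathers delocalize for smaller $k_0$. These predictions have numerical support, but they use the leading order of the expansion outside its asymptotic regime. This leaves several questions:
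\begin{itemize}
\item Is there a minimal localization length beyond perturbation theory?
\item Does it constrain only $q$-breathers, or all motions?
\item Does it persist in macroscopic chains?
\item How long does a trajectory take to reach it?
\end{itemize}

The width $\eps^{1/4}$ is well known from resonance estimates, dimensional arguments, and simulations.\cite{sh,bgg,pb} The initial transfer of energy has been described with the Burgers equation.\cite{gmpr} Rigorous work has mostly bounded the spreading from above, for finite times and either for $\eps\lesssim N^{-4}$ or for small total energy.\cite{bp06,bm,bp26} The closest lower bound known to us is in a recent survey.\cite{bcm} It concerns the Korteweg-de Vries equation with sinusoidal data and small dispersion $\mu'\sim(k_0/\nu)^2$, and states that some derivative of order at most five reaches the size $\mu'^{-1/4}$. Its application to the chain is described there as in progress. Theorem~\ref{th1} below holds for the chain itself and for arbitrary data. In the same units it gives the optimal size $\mu'^{-1}$ for the second derivative.

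From now on we multiply $r_n$ and $p_n$ by $\alpha$, or by $\sqrt\beta$ if $\alpha=0$. Then
\[
f=r+r^2+br^3,\quad b=\beta/\alpha^2,\quad \nu^4=\eps,
\qquad\text{or}\qquad f=r+r^3,\quad\nu^2=\eps .
\]
We say that a solution has \emph{small strains} if, at all times considered,
\begin{equation}
\label{small}
|r_n(t)|\le\rho,\qquad \eps\le\rho^2 .
\end{equation}
Here $\rho$ is a small constant independent of $L$ and $\eps$. If $\eps L\ll\rho^2$ and the motion starts in the central potential well, Eq.~(\ref{small}) follows from energy conservation. For longer chains it is a hypothesis. It implies $M_0=\eps(1+O(\rho))$. Constants, including those implied by $\lesssim$ and $O(\cdot)$, may depend on $b$ but never on $L$, $\eps$, $T$, or the solution.

\section{Sum rules -- the minimal width of a packet}
\label{sec3}

Given two conservation laws, one can pair the first density with the primitive of the second and differentiate in time. This device underlies the div-curl lemma\cite{tartar} and interaction Morawetz estimates.\cite{gjo,it} We apply it to stretch, momentum, energy, and pseudomomentum, and find that one combination of the resulting identities is positive. The lattice conserves pseudomomentum only up to umklapp processes, so we first separate off the short waves.

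\subsection{Long-wave fields}

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $0<h\le1/6$ put $k_c=h/6$ and
\begin{equation}
r(x,t)=\sum_k\chi(k/h)\hat r_ke^{ikx},\qquad p(x,t)=\sum_k\chi(k/h)\hat p_ke^{ikx}.
\end{equation}
We write $\av{\cdot}$, $\Cov$, and $\|\cdot\|_q$ for the mean, the covariance, and the normalized $L^q$ norm on the circle of length $L$. Let $Du=u(x+\frac12)-u(x-\frac12)$, which has the symbol $i\omega(k)$ with $\omega(k)=2\sin(k/2)$. Then $D=\partial_xS$, where $S=1+\frac1{24}\partial_x^2+\cdots$ is the average over a unit interval. Finally let $\varphi(r)=f(r)-r$.

\begin{lemma}
\label{lem}
Let $\ell=\max|r_n|\le\rho$. Then $\|r\|_\infty\lesssim\ell$ and
\begin{equation}
\label{field}
r_t=Dp,\qquad p_t=D\big(f(r)+G\big),
\end{equation}
where $G$ has wave numbers $|k|\le6h$ and $\|G\|_2\lesssim\ell\sqrt H$. If $\alpha=0$, then $\|G\|_2\lesssim\ell^2\sqrt H$. The constants do not depend on $h$.
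\end{lemma}

\begin{proof}
Let $\Pi_h$ be the map from $(r_n)$ to $r(x)$. It does not increase the mean square. By Poisson summation its kernel is $h\check\chi(h(x-n-\frac12))$, where $\check\chi$ decays rapidly. Hence it is also bounded in the maximum norm, uniformly in $h$. Equation~(\ref{field}) holds with $G=\Pi_h[\varphi(r_n)]-\varphi(r)$.

Let $a=\Pi_{h/6}[r_n]$ and $a_n=a(n+\frac12)$. The function $\varphi(a)$ has wave numbers $|k|\le h$, so $\Pi_h[\varphi(a_n)]=\varphi(a)$ and
\[
G=\Pi_h[\varphi(r_n)-\varphi(a_n)]-[\varphi(r)-\varphi(a)].
\]
Both $r_n-a_n$ and $r-a$ have mean square at most $2H$. It remains to use $|\varphi'|\lesssim\ell$, or $|\varphi'|\lesssim\ell^2$ if $\alpha=0$.
\end{proof}

We use two standard inequalities. Bernstein's inequality states that $\|u_x\|_q\le\kappa\|u\|_q$ if $u$ has wave numbers $|k|\le\kappa$. The Gagliardo-Nirenberg inequality\cite{nir} states that, for $1\le j<m$,
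\begin{equation}
\label{gn}
\|\partial^ju\|_q\lesssim\|u\|_s^{1-j/m}\|\partial^mu\|_2^{j/m},\qquad
\frac1q=\frac{1-j/m}{s}+\frac{j}{2m}.
\end{equation}
It is scale invariant, so its constant does not depend on $L$. With $s=\infty$ it gives $\|\partial^mF(r)\|_2\lesssim\|\partial^mr\|_2$ for a fixed smooth $F$ and $1\le m\le4$. It also gives $\|\partial^2\varphi(r)\|_2\lesssim\rho\|r_{xx}\|_2$.

\subsection{Results for the $\alpha$-FPU model}

\begin{theorem}
\label{th1}
Let $\alpha\ne0$. There are positive constants $k_c,\rho,C_0$ such that every solution with small strains on $[0,T]$, where $T\ge C_0L/\nu^2$, satisfies
\begin{equation}
\label{main}
K_4^4+L^2\eta\ \ge\ 16\,\nu^4 .
\end{equation}
\end{theorem}

Thus $K_4$ is essentially at least $2(\alpha^2\eps)^{1/4}$, unless energy has already reached the short waves.

\begin{proof}
Put $\tau=\rho+h^2+1/C_0$. All constants in this proof are independent of $h$, $\rho$, and $C_0$. Suppose that Eq.~(\ref{main}) fails, so that
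\begin{equation}
\label{contra}
\overline{M_4}<16\eps^2,\qquad L^2\eta<16\eps .
\end{equation}
We show that this is impossible for small $\tau$.

\emph{Balance laws.} Let $R=S^{-1}r$, so that $R_t=p_x$. Let $W=rf-V$, so that $W_x=rf_x$. Define the densities
\[
(d_1,d_2,d_3,d_4)=(r,\ p,\ e,\ pR),\qquad e=p^2/2+V(r).
\]
By Eq.~(\ref{field}), $\partial_td_i=\partial_xJ_i+s_i$, with $(s_i)=(0,DG,pDG,RDG)$ and
\[
J_1=Sp,\quad J_2=Sf,\quad J_3=B_3(p,f),\quad J_4=p^2/2+W+B_4(r,f).
\]
The bilinear operators are defined by $pDf+fDp=\partial_xB_3$ and $RDf-rf_x=\partial_xB_4$. Their symbols are
\[
\frac{\omega(k_1)+\omega(k_2)}{k_1+k_2}\qquad\text{and}\qquad
\frac{k_1\omega(k_2)/\omega(k_1)-k_2}{k_1+k_2}.
\]
Both are even in $(k_1,k_2)$ and analytic for $|k_1|,|k_2|<2\pi$, because the numerators vanish at $k_1=-k_2$. Their Taylor series begin with
\begin{equation}
\label{taylor}
B_3=pf+\tfrac1{24}(p_{xx}f-p_xf_x+pf_{xx})+\cdots,\qquad
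B_4=\tfrac1{24}(rf_{xx}-r_xf_x)+\cdots .
\end{equation}

\emph{Interaction identities.} Let $\partial^{-1}u$ be the primitive of $u-\av u$ with zero mean. It satisfies $\|\partial^{-1}u\|_\infty\le L\|u\|_1$. Differentiation in time gives
\begin{align*}
\Delta_{ij}&:=\Cov(d_i,J_j)-\Cov(d_j,J_i)\\
&\phantom:=-\frac{d}{dt}\av{d_j\partial^{-1}d_i}+\av{s_j\partial^{-1}d_i}+\av{d_j\partial^{-1}s_i}.
\end{align*}
With $(n_i)=(1,1,2,2)$ we have $\|d_i\|_1\lesssim\eps^{n_i/2}$ and $\|s_i\|_1\lesssim\rho\sqrt H\,\eps^{(n_i-1)/2}$. Hence, by Eq.~(\ref{contra}),
\begin{equation}
\label{delta}
|\overline{\Delta_{ij}}|\lesssim L\,\eps^{(n_i+n_j)/2}\big(T^{-1}+\rho\sqrt\eta\big)
\lesssim\tau\,\eps^{(n_i+n_j+1)/2}.
\end{equation}

\emph{Evaluation.} Put
\[
e_0=(p^2+r^2)/2,\qquad Q=\av{r^4+p^4}^{1/2},\qquad Y=\av{r_{xx}^2+p_{xx}^2}^{1/2}.
\]
Then $\overline{Y^2}\le2\overline{M_4}<32\eps^2$. Both $\av e$ and $\av{e_0}$ equal $\eps+O(\rho\eps+H)$, and $\overline H\lesssim\rho^2\eps$.

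The functions $r$, $p$, and $f$ have wave numbers $|k|\le6h\le1$. By Bernstein's inequality, the Taylor series of $S$, $S^{-1}$, $B_3$, and $B_4$ may therefore be summed in any $L^q$ norm, and each further pair of derivatives costs a factor $O(h^2)$.

First, $\Delta_{12}=\av{r^2}-\av{p^2}+O(\tau\eps)$. Together with Eq.~(\ref{delta}) this gives
\begin{equation}
\label{virial}
\overline{\av{r^2}}=\eps(1+O(\tau)),\qquad \overline{\av{p^2}}=\eps(1+O(\tau)).
\end{equation}
Second, $e$ and $J_4$ differ from $e_0$, and $d_4$ and $J_3$ differ from $rp$, by $O(\tau Q)$ in $L^2$. Therefore
\begin{equation}
\label{d34}
\Delta_{34}=\tfrac14\av{(p^2-r^2)^2}-\av{e_0}^2+\av{rp}^2+O(\tau Q^2).
\end{equation}
Third, since $\av r=\av p=0$,
\[
\Delta_{14}+\Delta_{23}=\av{rJ_4}-\av{pR\,Sp}+\av{pJ_3}-\av{e\,Sf}+\av e\av f .
\]
In the terms without derivatives the cubic parts cancel. These terms add up to
\[
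\av{\tfrac12p^2\varphi+rW-Vf}+\av e\av f
=\av{\tfrac12p^2r^2-\tfrac16r^4}+\av e\av{r^2}+O(\rho Q^2+\rho\eps^2).
\]
In the terms with two derivatives, replace $f$ by $r$ and $e$ by $e_0$. After integration by parts, the first four means then contribute $\frac1{24}$ times
\[
\tfrac32\av{r^2r_{xx}},\quad
\av{p^2r_{xx}-rpp_{xx}},\quad
\av{rpp_{xx}+\tfrac32p^2r_{xx}},\quad
-\av{e_0r_{xx}},
\]
respectively. The sum of these four expressions is $\av{(r^2+2p^2)r_{xx}}$.

The replacements and the higher derivatives contribute $O(\tau QY)$. To see this, estimate a triple product by putting a factor that carries at least two derivatives in $L^2$ and the other two in $L^4$. A product with exactly two first derivatives is reduced to this case by
\[
2\av{u_1u_2'u_3'}=\av{u_1''u_2u_3-u_1u_2''u_3-u_1u_2u_3''}.
\]
The small factor comes from Bernstein's inequality, or from one of the bounds $\|\varphi\|_4\lesssim\rho\|r\|_4$, $\|\varphi_{xx}\|_2\lesssim\rho Y$, and $\|e-e_0\|_2\lesssim\rho Q$.

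\emph{The sum rule.} Write
\[
X=\overline{\av{r^4}},\quad P=\overline{\av{p^4}},\quad Z=\overline{\av{r^2p^2}},\quad \mu=\overline{\av{rp}^2},
\]
and let $\approx$ denote equality up to $O(\tau)(\eps^2+X+P)$. Equations (\ref{delta})--(\ref{d34}) and the evaluation of $\Delta_{14}+\Delta_{23}$ give
\begin{gather}
\tfrac14(X+P-2Z)-\eps^2+\mu\approx0,\label{B}\\
\tfrac12Z-\tfrac16X+\eps^2+\tfrac1{24}\overline{\av{(r^2+2p^2)r_{xx}}}\approx0 .
\end{gather}
In the sum of these two relations both $Z$ and $\eps^2$ drop out:
\begin{equation}
\label{sumrule}
\Sigma:=\frac X{12}+\frac P4+\mu\ \approx\ -\frac1{24}\,\overline{\av{(r^2+2p^2)\,r_{xx}}}.
\end{equation}
The right side is $O(\eps\sqrt{X+P})$. For small $\tau$ it follows that $X+P\lesssim\eps^2$, so all errors are $O(\tau\eps^2)$.

Because $\av{r_{xx}}=0$, we may subtract $3\eps$ from $r^2+2p^2$ in Eq.~(\ref{sumrule}). Equations (\ref{virial}) and (\ref{B}), together with $P\ge\eps^2(1-O(\tau))$, give
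\begin{align*}
\overline{\av{(r^2+2p^2-3\eps)^2}}&\approx X+4Z+4P-9\eps^2\approx3X+6P+8\mu-17\eps^2\\
&\le36\Sigma-20\eps^2+O(\tau\eps^2).
\end{align*}
The Cauchy-Schwarz inequality now yields
\[
\Sigma^2\le\frac{32\eps^2}{24^2}\,(36\Sigma-20\eps^2)+O(\tau\eps^4).
\]
This is the same as $(\Sigma-\eps^2)^2+\eps^4/9\le O(\tau\eps^4)$, which is false for small $\tau$.
\end{proof}

Equation~(\ref{sumrule}) can be checked on the weakly nonlinear wave $p\simeq-r$, $r\simeq a\cos\theta+(2a^2/k_0^2)\cos2\theta$, where $\theta\simeq k_0(x-t)$. Both sides equal $3a^4/8$ to leading order.

\begin{corollary}
\label{cor}
In Theorem~\ref{th1} let $\rho$ be small enough and $L\le\exp(k_c/2\nu)$. Suppose that for some $A\ge1$,
\[
\sum_{|k|>\kappa}\overline{\eps_k}\le A\,\eps\,e^{-\kappa/\xi}\qquad\text{for all }\kappa\ge0 .
\]
Then $\xi\ge0.88\,A^{-1/4}\nu$.
\end{corollary}

\begin{proof}
Otherwise $K_4^4\le24A\xi^4<14.4\,\nu^4$, and
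\[
L^2\eta\le A\exp(-0.13\,k_cA^{1/4}/\nu)\lesssim\nu^5 .
\]
Since $\nu^2\le\rho$, this contradicts Eq.~(\ref{main}) for small $\rho$.
\end{proof}

The corollary applies to $q$-breathers on any branch, stable or not. It applies equally to quasiperiodic and chaotic trajectories.

\section{Local sum rules and macroscopic systems}
\label{sec4}

The length $L$ entered Theorem~\ref{th1} through the primitive $\partial^{-1}$. We now use local quantities, which are averaged versions of Lax's Riccati equation for wave steepening.\cite{lax} In this section the solution has small strains for all $t\ge0$, and is therefore bounded. A bar denotes the limit $T\to\infty$ along a sequence for which the averages of all continuous observables converge. For a periodic orbit this is the average over one period. Time derivatives then have zero average.

Fix a small $h$, so that $H\lesssim M_8$. Write Eq.~(\ref{field}) as
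\begin{gather*}
r_t=p_x+g_1,\qquad p_t=f_x+g_2,\\
g_1=(D-\partial_x)p,\qquad g_2=(D-\partial_x)f+DG .
\end{gather*}
Taylor's formula gives $\|(D-\partial_x)u\|_q\lesssim\|u_{xxx}\|_q$. With Lemma~\ref{lem} and Eq.~(\ref{gn}) we obtain
\begin{equation}
\label{gx}
\|\partial_xg_1\|_2+\|\partial_xg_2\|_2\lesssim\sqrt{M_8}.
\end{equation}
Introduce the sound speed $c(r)=\sqrt{f'(r)}$ and the Riemann invariants
\[
w=p+\int_0^rc,\qquad z=p-\int_0^rc .
\]
Put $u=w_x=p_x+cr_x$, $\mathcal D=\partial_t-c\,\partial_x$, and $\Gamma=g_2+cg_1$. Then $\mathcal Dw=\Gamma$ and $\mathcal Du=c'r_xu+\Gamma_x$. Direct differentiation gives the exact identities
\begin{align}
\partial_t(cu^3)-\partial_x(c^2u^3)&=c'u^3(u+g_1)+3cu^2\Gamma_x,\label{loc3}\\
\partial_t(c^{3/2}u^4)-\partial_x(c^{5/2}u^4)&=\tfrac32c^{1/2}c'u^4(u+g_1)+4c^{3/2}u^3\Gamma_x.\label{loc4}
\end{align}
The reflection $(r,p)(x)\to(r,-p)(-x)$ is a symmetry and turns $w$ into $-z$. Every estimate for $w$ therefore also holds for $z$.

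\subsection{Results for the $\alpha$-FPU model}

\begin{theorem}
\label{th2}
Let $\alpha\neq0$. There are $\rho,c_1>0$ such that, for every $L$, every solution with small strains satisfies
\begin{equation}
K_8\ \ge\ c_1\,\frac{K_2}{K_8}\,\nu .
\end{equation}
\end{theorem}

\begin{proof}
Here $c'=(1+3br)/c\ge1/2$. Put $Y_4=\|r_x\|_4+\|p_x\|_4$, which is comparable to $\|w_x\|_4+\|z_x\|_4$. We have $\Gamma_x=\partial_xg_2+c\,\partial_xg_1+c'r_xg_1$. Bernstein's inequality gives $\|g_1\|_4\le Ch^2Y_4$, with $C$ independent of $h$.

Average Eq.~(\ref{loc3}) over space and time, and add the corresponding relation for $z$. By Eq.~(\ref{gx}),
\[
\overline{Y_4^4}\le C'h^2\,\overline{Y_4^4}+C_h\,\overline{Y_4^2\sqrt{M_8}},
\]
where only $C_h$ depends on $h$. For small $h$ this gives $\overline{Y_4^4}\lesssim\overline{M_8}$.

Moreover $M_2\lesssim Y_4^2+H$ and $H^2\lesssim\eps H\lesssim M_8$. Hence $\overline{M_2}^{\,2}\lesssim\overline{M_8}$, that is, $\nu^4K_2^4\lesssim K_8^8$.
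\end{proof}

The ratio $K_2/K_8$ measures only the shape of the spectrum. For the exponential profiles of Ref.~\onlinecite{fikm} with $\xi\lesssim1$, both widths are comparable to $k_0+\xi$. For any orbit with such a profile, Theorem~\ref{th2} gives $k_0+\xi\gtrsim\nu$, with no restriction on the size of the chain.

\subsection{Results for the $\beta$-FPU model}

For $\alpha=0$ the coefficient $c'$ changes sign with $r$, and Eq.~(\ref{loc3}) alone is useless. We weight it with $w$ and cancel the effect of the counterpropagating wave with Eq.~(\ref{loc4}). Let
\[
K=\sup_{t\ge0}\big(M_8(t)/\eps\big)^{1/8}.
\]

\begin{theorem}
\label{th3}
Let $\alpha=0<\beta$. There are $\rho,c_2>0$ such that every solution with small strains satisfies
\begin{equation}
K\ \ge\ c_2\Big(\frac{K_2}{K}\Big)^{10/3}\min\Big\{\nu,\ \frac1{L\nu}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\Lambda=LK\gtrsim1$ and $\delta=\max\{K/\nu,\Lambda\nu\}$. We must show that $K_2/K\lesssim\delta^{3/10}$. Since $K_2\lesssim K$, we may assume that $\delta$ is small. By definition,
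\begin{equation}
K^2\le\delta^2\eps,\qquad \eps\Lambda^2\le\delta^2 .
\end{equation}

\emph{Pointwise bounds.} H\"older's inequality gives $M_{2j}\lesssim K^{2j}\eps$ for $j\le4$. Since $\sum_{k\neq0}(1+k^2/K^2)^{-1}\lesssim\Lambda$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{sup}
\sum_k|k|^j(|\hat r_k|+|\hat p_k|)\lesssim K^j\sqrt{\eps\Lambda},\qquad 0\le j\le3 .
\end{equation}
This bounds $r_n$, and also $r$, $p$, and their first three derivatives, in the maximum norm.

The function $G$ has $O(L)$ Fourier modes, and $H\lesssim K^8\eps$. By Lemma~\ref{lem}, both $G$ and $DG$ are therefore pointwise
\[
O(\sqrt L\,\eps\Lambda K^4\sqrt\eps)=O(K^3\sqrt\eps).
\]
By Eq.~(\ref{sup}), $\partial_x^3(r^3)$ obeys the same bound. With Eq.~(\ref{gx}) we conclude that
\begin{gather}
\|g_1\|_\infty\lesssim K^3\sqrt{\eps\Lambda},\qquad\|\Gamma_x\|_2\lesssim K^4\sqrt\eps,\\
\|g_1\|_{5/2}+\|g_2\|_{5/2}\lesssim\|r_{xxx}\|_{5/2}+\|p_{xxx}\|_{5/2}+K^3\sqrt\eps .\label{g52}
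\end{gather}

Let $\psi=\partial^{-1}(p-r)$. Then $\|\psi\|_\infty\lesssim L\sqrt\eps$ and $\psi_t=S(f+G-p)-\av{f+G}$. Both $(\eps\Lambda)^{3/2}$ and $K^2\sqrt{\eps\Lambda}$ are $O(\delta^2\sqrt\eps)$. Hence, pointwise,
\begin{gather*}
c'=\tfrac32(w-z)+O(\delta^2\sqrt\eps),\qquad c^{3/2}\,\mathcal D\psi=-2z+O(\delta^2\sqrt\eps),\\
|\psi u|+|wc'|\lesssim1,\qquad|\psi c'(u+g_1)|\lesssim\eps^{3/2}\Lambda^2\le\delta^2\sqrt\eps .
\end{gather*}

\emph{The sum rule.} Consider
\[
\mathcal F=\av{wcu^3}-\tfrac34\av{\psi wc^{3/2}u^4}.
\]
If $\partial_tF_1-\partial_x(cF_1)=F_2$, then $\frac d{dt}\av{\theta F_1}=\av{\theta F_2+F_1\mathcal D\theta}$ for any weight $\theta$. We apply this to Eq.~(\ref{loc3}) with $\theta=w$ and to Eq.~(\ref{loc4}) with $\theta=\psi w$.

The two leading terms of $\dot{\mathcal F}$ are $\av{wc'u^4}$ and $-\frac34\av{wc^{3/2}u^4\mathcal D\psi}$. Their parts proportional to $\av{wzu^4}$ cancel. The pointwise bounds then give
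\begin{equation}
\label{betarule}
\Big|\dot{\mathcal F}-\tfrac32\av{w^2u^4}\Big|\lesssim
\delta^2\sqrt\eps\av{|w|u^4}+\av{|w|u^2|\Gamma_x|}+\av{|u|^3(|g_1|+|g_2|)}.
\end{equation}

\emph{Interpolation.} Define dimensionless functions $y(t),\zeta(t)\ge0$ by
\[
\|r_x\|_5+\|p_x\|_5=K\sqrt\eps\,y,\qquad\av{w^2w_x^4+z^2z_x^4}=K^4\eps^3\zeta^2 .
\]
Integration by parts and Eq.~(\ref{gn}) give
\[
\|u\|_5^5=-4\av{w|u|^3u_x}\le4\|wu^2\|_2\|u\|_5\|u_x\|_{10/3}
\lesssim\|wu^2\|_2\|u\|_5^{5/3}\|u_{xxx}\|_2^{1/3}.
\]
Here $\|u_{xxx}\|_2\lesssim K^4\sqrt\eps$. The same holds for $z_x$, and so
\begin{equation}
\label{yz}
y^{10/3}\lesssim\zeta .
\end{equation}
Equation~(\ref{gn}) also bounds $\|r_{xxx}\|_{5/2}+\|p_{xxx}\|_{5/2}$ by $CK^3\sqrt\eps\,y^{1/3}$.

Divide Eq.~(\ref{betarule}) by $K^4\eps^3$. By H\"older's inequality and Eq.~(\ref{g52}), the three terms on the right become at most constant multiples of
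\[
\delta^2\zeta y^2,\qquad (K^2/\eps)\,\zeta,\qquad (K^2/\eps)(y^{10/3}+y^3).
\]
By Eq.~(\ref{yz}), each is $O(\delta^2)(1+\zeta^2)$. We average in time and add the corresponding relation for $z$. This gives $\overline{\zeta^2}\lesssim\delta^2(1+\overline{\zeta^2})$, and hence $\overline{\zeta^2}\lesssim\delta^2$.

Finally,
\[
M_2\lesssim K^2\eps y^2+H\lesssim K^2\eps\,(\zeta^{3/5}+K^6),
\]
and $K\le\delta$. Jensen's inequality gives $K_2^2\lesssim K^2\delta^{3/5}$, as required.
\end{proof}

For $L\lesssim1/(\beta\eps)$ the minimum in Theorem~\ref{th3} is of order $\nu$. An orbit whose profile is exponential throughout its period then has $k_0+\xi\gtrsim\sqrt{\beta\eps}$. This is the scale of the minimal localization length predicted in Refs.~\onlinecite{kfim,fikm}. The solutions obtained there by scaling keep their spatial period as the chain grows, so the bound holds for them at every size.

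\section{Optimality of the width and of the time scale}
\label{sec5}

\begin{proposition}
\label{prop}
Let $k_0=2\pi/L$, with $L$ large.

(a) In both cases, $\alpha\ne0$ and $\alpha=0<\beta$, the ring has a periodic orbit with small strains for which $\nu$ is comparable to $k_0$ and $\eps_k(t)\lesssim\eps\,e^{-2|k|/k_0}$.

(b) Let $\alpha\neq0$, and let the initial data have small strains and contain only the wave numbers $\pm k_0$. There is $c_3>0$ such that $\eps_k(t)\lesssim\eps\,e^{-|k|/k_0}$ for $0\le t\le c_3L/\nu^2$.
\end{proposition}

The orbits in (a) are small periodic traveling waves, whose existence is known.\cite{fm} Part (b) is a standard Cauchy-Kovalevskaya estimate. We include short proofs because we need the uniformity in $L$.

\begin{proof}
(a) We seek $r_n=U(k_0(n+\frac12)-\Omega t)$ with
\[
U(\theta)=a\cos\theta+\sum_{|j|\ge2}U_je^{ij\theta},\qquad U_j=U_{-j}\in\mathbb R .
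\]
With $\lambda_j=\omega(jk_0)^2/j^2$, the equations of motion become
\[
\Omega^2=\lambda_1\Big(1+\frac{2\varphi(U)_1}{a}\Big),\qquad
U_j=\frac{\lambda_j\,\varphi(U)_j}{\Omega^2-\lambda_j}\quad(|j|\ge2).
\]
For $j\ge2$ and $0<x\le\pi/3$, induction on $j$ shows that $|\sin jx|\le j\sin x\cos x$. Hence $\lambda_j\le\lambda_1\cos^2(k_0/2)$.

Let $s=a$ if $\alpha\neq0$ and $s=a^2$ otherwise. Choose $a$ so that $s=\delta k_0^2$, with a small fixed $\delta$. We work in the Banach algebra with norm $\sum e^{|j|}|U_j|$, on the ball where the part of $U$ with $|j|\ge2$ has norm at most $a$. There $\varphi(U)$ has norm $O(sa)$ and Lipschitz constant $O(s)$, and $\Omega^2-\lambda_j\gtrsim\lambda_1k_0^2$. The equations therefore define a map of this ball into itself with Lipschitz constant $O(\delta)$, which has a fixed point.

The velocity $p_n$ has harmonics $-\omega(jk_0)f(U)_j/(j\Omega)=O(ae^{-|j|})$. The harmonics of $r_n$ and $p_n$ vanish when $L$ divides $j$, so both have zero mean. The $j$th harmonic has a wave number of modulus at most $|j|k_0$, and $\eps$ is comparable to $a^2$. This proves (a).

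(b) The amplitudes $a_k^\pm=(\hat r_k\pm\hat p_k)/2$ obey $\dot a_k^\pm=\pm i\omega(k)(a_k^\pm+\hat\varphi_k/2)$. For $\sigma(t)\ge0$ let
\[
\mathcal N=\sum_ke^{\sigma|k|}(|a_k^+|+|a_k^-|).
\]
Since $|\omega(k)|\le|k|$, and $|k|$ is subadditive modulo $2\pi$,
\[
\dot{\mathcal N}\le(\dot\sigma+2\mathcal N+3|b|\mathcal N^2)\sum_k|k|e^{\sigma|k|}(|a_k^+|+|a_k^-|).
\]
Take $\sigma=1/k_0-C\sqrt\eps\,t$. Then $\mathcal N(0)\lesssim\sqrt\eps$, and for large $C$ the norm $\mathcal N$ does not increase. For $t\le1/(2Ck_0\sqrt\eps)$ we have $\sigma\ge1/(2k_0)$, which proves (b).
\end{proof}

For the orbits in (a), the widths $K_2,K_4,K_8,K$ are all comparable to $\nu$, the term $L^2\eta$ is negligible, and $L\nu\sim1$. The scale $\nu$ in Theorems~\ref{th1}--\ref{th3} therefore cannot be improved.

Part (b) applies to the original FPU trajectory, in which only the lowest mode of a chain with fixed ends is excited. Let $\tau_1$ be the shortest averaging time for which Eq.~(\ref{main}) holds. Up to the time $c_3L/\nu^2$ the left side of Eq.~(\ref{main}) is $O(k_0^4)$. Suppose that $N\nu$ exceeds a large constant and that the strains stay small up to the time $C_0L/\nu^2$. Then Theorem~\ref{th1} gives, in the original units,
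\begin{equation}
c_3\,\frac{2(N+1)}{|\alpha|\sqrt\eps}\ \le\ \tau_1\ \le\ C_0\,\frac{2(N+1)}{|\alpha|\sqrt\eps}.
\end{equation}
This is the order of the Burgers shock time.\cite{gmpr}

\section{Discussion}

The minimal localization length found in the perturbation theory of $q$-breathers reflects a property of the whole dynamics. Nonlinear steepening has a definite sign on average, and a bounded motion must contain wave numbers of order $\nu$ to compensate for it. An exponentially localized orbit with $k_0\ll\nu$ must therefore spread over at least of order $\nu/k_0$ harmonics, within the ranges of $L$ stated above. The argument uses no nonresonance condition and no approximation of individual trajectories by an integrable equation. This is why it holds for infinite times and at fixed energy density.

The results have limits. They bound moments of the spectrum, and in the absence of exponential localization a moment may be carried by a small part of the energy. Optimality of the width has been shown on rings and not for fixed ends, and we do not claim that the constant $16$ is the best one. We have also not proved the stronger prediction\cite{kfim,fikm} that $\xi$ grows without bound along the $q$-breather branch as $k_0\to0$.

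Several questions remain. The term $L^2\eta$ in Theorem~\ref{th1} accounts for umklapp processes, and we do not know whether it can be dropped. In the $\beta$-model the bound weakens for spatial periods beyond $1/(\beta\eps)$, where our control of the counterpropagating wave is lost. Finally, the sum rules are one-dimensional, and it is open whether an analogous constraint holds in two and three dimensions.

\begin{thebibliography}{99}

\bibitem{fpu} E. Fermi, J. Pasta, and S. Ulam, Los Alamos Report LA-1940 (1955).

\bibitem{fik} S. Flach, M. V. Ivanchenko, and O. I. Kanakov, ``$q$-breathers and the Fermi-Pasta-Ulam problem,'' Phys. Rev. Lett. {\bf 95}, 064102 (2005).

\bibitem{kfim} O. I. Kanakov, S. Flach, M. V. Ivanchenko, and K. G. Mishagin, ``Scaling properties of $q$-breathers in nonlinear acoustic lattices,'' Phys. Lett. A {\bf 365}, 416--420 (2007).

\bibitem{fikm} S. Flach, M. V. Ivanchenko, O. I. Kanakov, and K. G. Mishagin, ``Periodic orbits, localization in normal mode space, and the Fermi-Pasta-Ulam problem,'' arXiv:0711.3551.

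\bibitem{sh} D. L. Shepelyansky, ``Low-energy chaos in the Fermi-Pasta-Ulam problem,'' Nonlinearity {\bf 10}, 1331--1338 (1997).

\bibitem{bgg} L. Berchialla, L. Galgani, and A. Giorgilli, ``Localization of energy in FPU chains,'' Discrete Contin. Dyn. Syst. {\bf 11}, 855--866 (2004).

\bibitem{pb} A. Ponno and D. Bambusi, ``Korteweg-de Vries equation and energy sharing in Fermi-Pasta-Ulam,'' Chaos {\bf 15}, 015107 (2005).

\bibitem{gmpr} M. Gallone, M. Marian, A. Ponno, and S. Ruffo, ``Burgers turbulence in the Fermi-Pasta-Ulam-Tsingou chain,'' arXiv:2208.08818.

\bibitem{bp06} D. Bambusi and A. Ponno, ``On metastability in FPU,'' Commun. Math. Phys. {\bf 264}, 539--561 (2006).

\bibitem{bm} D. Bambusi and A. Maspero, ``Birkhoff coordinates for the Toda lattice in the limit of infinitely many particles with an application to FPU,'' J. Funct. Anal. {\bf 270}, 1818--1887 (2016).

\bibitem{bp26} D. Bambusi and A. Ponno, ``Long time stability of low-frequency packets of modes at finite total energy,'' arXiv:2609.23119.

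\bibitem{bcm} D. Bambusi, A. Carati, and A. Maiocchi, ``A survey on rigorous results for the dynamics of periodic FPU chains,'' arXiv:2606.07018, Sec.~5.1. The lower bound stated there adapts an idea of S. Kuksin.

\bibitem{tartar} L. Tartar, ``Compensated compactness and applications to partial differential equations,'' in {\sl Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV} (Pitman, Boston, 1979), pp. 136--212.

\bibitem{gjo} M. Goldman, M. Josien, and F. Otto, ``New bounds for the inhomogenous Burgers and the Kuramoto-Sivashinsky equations,'' Commun. Partial Differ. Equ. {\bf 40}, 2237--2265 (2015).

\bibitem{it} M. Ifrim and D. Tataru, ``Global solutions for 1D cubic defocusing dispersive equations: Part I,'' arXiv:2205.12212.

\bibitem{nir} L. Nirenberg, ``On elliptic partial differential equations,'' Ann. Scuola Norm. Sup. Pisa {\bf 13}, 115--162 (1959).

\bibitem{lax} P. D. Lax, ``Development of singularities of solutions of nonlinear hyperbolic partial differential equations,'' J. Math. Phys. {\bf 5}, 611--613 (1964).

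\bibitem{fm} G. Friesecke and A. Mikikits-Leitner, ``Cnoidal waves on Fermi-Pasta-Ulam lattices,'' arXiv:1208.2805.

\end{thebibliography}
\end{document}
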